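# Rigid nilpotent elements and perfect centralisers: a proof by restriction to the image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimova proved that a nilpotent element $e$ of a simple classical Lie algebra $\mathfrak g$ is rigid if and only if $\mathfrak g_e=[\mathfrak g_e,\mathfrak g_e]$. We give a short, basis-free proof. In the orthogonal and symplectic cases, restriction to the image of $e$ maps $\mathfrak g_e$ onto a smaller centraliser, with kernel the exterior or symmetric square of $\ker e$. Perfectness then follows by induction from two one-line bracket computations. Neither the classification of rigid orbits nor that of reachable orbits is assumed.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field of characteristic $0$. Let $\mathfrak g$ be a simple Lie algebra $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ over $\mathbb F$, with adjoint group $G$. Write $\mathfrak g_x$ for the centraliser of $x$. The *sheets* of $\mathfrak g$ are the irreducible components of the level sets of $x\mapsto\dim\mathfrak g_x$. A nilpotent element $e$ is *rigid* if $Ge$ is a sheet, and *reachable* if $e\in[\mathfrak g_e,\mathfrak g_e]$. A Lie algebra is *perfect* if it equals its derived algebra.

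Let $r_i$ be the number of Jordan blocks of $e$ of size $i$, and let $d$ be the largest size. Put $\varepsilon=1$ for $\mathfrak{so}(V)$ and $\varepsilon=-1$ for $\mathfrak{sp}(V)$. In these two cases consider the condition

$$
r_i>0\ \text{ for }1\le i\le d,\qquad\text{and}\qquad r_i\ne2\ \text{ whenever }(-1)^{i-1}\varepsilon=1. \tag{$*$}
$$

For $\mathfrak{sl}(V)$, let $(*)$ mean that $e=0$.

**Theorem 1.** *For a nilpotent element $e\in\mathfrak g$ the following are equivalent:*

- (a) *$e$ is rigid;*
- (b) *$e$ satisfies $(*)$;*
- (c) *$\mathfrak g_e=[\mathfrak g_e,\mathfrak g_e]$.*

### Previous proofs

The equivalence (a)⇔(b) is the Kempken–Spaltenstein classification [Ke, Sp]. The equivalence (a)⇔(c) is the main theorem of Yakimova [Y, Theorem 12]. Its substantial part is (b)⇒(c), of which I know two proofs.

Yakimova works with an explicit basis of the centraliser. She computes brackets of degree-one elements for partitions with two adjacent sizes, first in $\mathfrak{gl}(V)$ and then in $\mathfrak g$. She decomposes $\mathfrak g_e$ under its reductive part, lists the invariant vectors, and shows that each family of them lies in the derived algebra. She also uses Panyushev's classification of reachable elements [Pa].

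Premet and Topley [PT, §2] (see also [T, Chapter 3]) compute $[\mathfrak g_e,\mathfrak g_e]$ for every nilpotent $e$ in types B, C and D, by a longer calculation in a basis. They recover Yakimova's theorem from this more general result.

Both proofs cite the classification of rigid orbits. The implication (a)⇒(c) fails for six orbits in the exceptional types [dG], so any proof must use something special to the classical types.

### What is new

The contribution is the proof of (b)⇒(c), given in full in §§2–3. It uses no basis of the centraliser, no $\mathfrak{sl}_2$-triple or grading, no decomposition into irreducible modules, and no reachability. Its only Lie-theoretic input is that $\mathfrak{sp}_{2n}$, and $\mathfrak{so}_n$ for $n\ne2$, are perfect.

Section 4 proves the easy implication (c)⇒(a). A reader who accepts the classification of rigid orbits, as the earlier proofs do, can stop there. Section 5 removes that citation too, by deriving (a)⇒(b) from the same restriction lemma. Section 6, which is not needed for Theorem 1, uses the same induction to prove the second result of [Y], on reachable elements.

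Some tools are borrowed, although they are proved here. The form on the image of $e$ and the two quadratic maps in §5 come from Kraft and Procesi [KP]. The associated homomorphism of stabilisers is familiar from the descent of orbits in the theta correspondence [Z, §4.3]. The deformations in §5 are instances of Lusztig–Spaltenstein induction [LS]. The tangent space argument in §4 is a version of an observation of Izosimov [Iz].

## 2. Restriction to the image

Let $V$ carry a nondegenerate bilinear form with $(u,v)=\varepsilon(v,u)$. Write $y^*$ for the adjoint of an operator $y$, and put
$$\mathfrak g=\mathfrak g(V)=\{y\in\operatorname{End}V: y^*=-y\}.$$
For the sake of induction, $V$ may have any finite dimension, including $0$.

For $u,v\in V$ define $u\wedge v\in\mathfrak g$ by
$$(u\wedge v)w=(v,w)u-\varepsilon(u,w)v.$$
This is the usual identification of $\mathfrak g$ with $\Lambda^2V$ if $\varepsilon=1$, and with $\operatorname{Sym}^2V$ if $\varepsilon=-1$. It is equivariant:
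$$[y,u\wedge v]=yu\wedge v+u\wedge yv\qquad(y\in\mathfrak g).\tag{1}$$
For subspaces $S,T$, let $S\wedge T$ be the span of the $u\wedge v$ with $u\in S$ and $v\in T$. A symmetric or skew tensor in $S\otimes V$ lies in $S\otimes S$. Hence, with $s=\dim S$,
$$S\wedge S=\{y\in\mathfrak g: yV\subseteq S\},\qquad \dim (S\wedge S)=\tfrac12s(s-\varepsilon).\tag{2}$$
We also note:
$$\text{if $\varepsilon=-1$ and the form is nonzero on $S$, then }(S\wedge S)S=S.\tag{3}$$
Indeed, $(u\wedge u)w=2(u,w)u$, and the vectors of $S$ outside its radical span $S$.

Now let $x\in\mathfrak g$ be any element. Put
$$K=\ker x,\qquad V'=xV=K^\perp,\qquad x'=x|_{V'},\qquad R=K\cap V'=\ker x'.$$
Thus $R$ is the radical of the form on $K$. Choose a complement $M$, so that $K=M\oplus R$ and $M$ is nondegenerate.

Define a form on $V'$ by
$$(xu,w)'=(u,w)\qquad(u\in V,\ w\in V').$$
It is well defined because $K\perp V'$, and it is nondegenerate because the form on $V$ is. Its sign is $-\varepsilon$, since $(u,xv)=-\varepsilon(v,xu)$. Put $\mathfrak g'=\mathfrak g(V')$.

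If $y\in\operatorname{End}V$ commutes with $x$, then so does $y^*$. Both preserve $V'$, and
$$(yxu,w)'=(yu,w)=(u,y^*w)=(xu,y^*w)'.$$
So restriction to $V'$ respects adjoints. In particular $x'\in\mathfrak g'$, and restriction is a Lie algebra homomorphism $\pi:\mathfrak g_x\to\mathfrak g'_{x'}$.

**Lemma 2.** *The sequence*
$$0\longrightarrow K\wedge K\longrightarrow\mathfrak g_x\xrightarrow{\ \pi\ }\mathfrak g'_{x'}\longrightarrow0$$
*is exact, and every element of $\mathfrak g'_{x'}$ has a lift that vanishes on $M$.*

*Proof.* For $y\in\mathfrak g$ we have $(xy)^*=yx$. So $y\in\ker\pi$ if and only if $xy=0$, and (2) gives $\ker\pi=K\wedge K$.

Any $y'\in\operatorname{End}V'$ commuting with $x'$ extends to some $y\in\operatorname{End}V$ commuting with $x$: for each vector $w$ in a basis of a complement of $V'$, choose $yw$ so that $x(yw)=y'(xw)$.

Let $P$ be the orthogonal projection onto $M^\perp\supseteq V'$. Then $P^*=P$ and $Px=xP=x$. If $y'\in\mathfrak g'_{x'}$, the required lift is $\frac12P(y-y^*)P$. ∎

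## 3. Proof of (b)⇒(c)

For $\mathfrak{sl}(V)$ we have $e=0$, and there is nothing to prove. For $\mathfrak g=\mathfrak g(V)$ we use induction on $\dim V$, starting from $V=0$.

Let $V\neq0$ and apply §2 to $x=e$. Passing to $e'$ shortens every Jordan block by one and changes the sign of the form, so $e'$ also satisfies $(*)$. By induction, $\mathfrak g'_{e'}$ is perfect. By Lemma 2, the derived algebra $D=[\mathfrak g_e,\mathfrak g_e]$ therefore maps onto $\mathfrak g'_{e'}$. It remains to show that $D$ contains
$$\ker\pi=M\wedge M+R\wedge R+M\wedge R.$$
Since $\dim M=r_1$, condition $(*)$ gives $M\ne0$ and $\mathfrak g(M)\ne\mathfrak{so}_2$.

**The summand $M\wedge M$.** This is the subalgebra $\mathfrak g(M)$, which is perfect.

**The summand $R\wedge R$.** Choose $m,n\in M$ with $(m,n)=1$. For $u,v\in R$, the operator $u\wedge m$ sends $n$ to $u$ and kills $v$. By (1),
$$u\wedge v=[u\wedge m,\ n\wedge v]\in D.$$

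**The summand $M\wedge R$.** We may assume $R\ne0$. For $y\in\mathfrak g_e$, $m\in M$ and $u\in R$ we have
$$ym\wedge u+m\wedge yu=[y,\ m\wedge u]\in D.$$
One of the spaces $V$, $V'$ is symplectic.

- If it is $V$, let $y$ range over $M\wedge M$. Then $yu=0$, and the vectors $ym$ span $M$ by (3).
- If it is $V'$, let $y$ range over lifts, vanishing on $M$, of the elements of $R\wedge' R\subseteq\mathfrak g'_{e'}$, where $\wedge'$ is formed in $V'$. The form $(\ ,\ )'$ has rank $r_2>0$ on $R=\ker e'$. So $ym=0$, and the vectors $yu$ span $R$ by (3).

In both cases $M\wedge R\subseteq D$. Hence $D=\mathfrak g_e$. ∎

## 4. Proof of (c)⇒(a)

Let $Y=\{x\in\mathfrak g:\dim\mathfrak g_x=\dim\mathfrak g_e\}$, and let $\kappa$ be the Killing form. Recall that $[e,\mathfrak g]=\mathfrak g_e^\perp$.

A tangent vector $B$ at $A$ to the variety of matrices of a fixed rank satisfies $B(\ker A)\subseteq\operatorname{im}A$. Applied to $A=\operatorname{ad}e$, this gives $[\xi,\mathfrak g_e]\subseteq\mathfrak g_e^\perp$ for all $\xi\in T_eY$. Hence
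$$\kappa(\xi,[\mathfrak g_e,\mathfrak g_e])=\kappa([\xi,\mathfrak g_e],\mathfrak g_e)=0.$$
If $\mathfrak g_e$ is perfect, then $\dim T_eY\le\dim\mathfrak g_e^\perp=\dim Ge$. So $Ge$ is dense in any sheet containing it. The orbits in the boundary of $Ge$ have smaller dimension and do not meet $Y$. Therefore that sheet is $Ge$. ∎

## 5. Proof of (a)⇒(b)

Call a nilpotent element $e$ *isolated* if it has a Zariski open neighbourhood in $\mathfrak g$ in which every $x$ with $\dim\mathfrak g_x=\dim\mathfrak g_e$ is nilpotent.

A rigid element is isolated. Indeed, the component $Ge$ of $Y$ contains a nonempty open subset of $Y$, so it is open in $Y$ by homogeneity. We show that isolated elements satisfy $(*)$.

**The special linear case.** Let $e\ne0$, $K=\ker e$, $k=\dim K$ and $e'=e|_{eV}$. The extension argument in Lemma 2 used no form. It shows that restriction $\mathfrak{gl}(V)_e\to\mathfrak{gl}(eV)_{e'}$ is onto. The kernel is $\operatorname{Hom}(V/eV,K)$, of dimension $k^2$.

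Let $Q$ be a projection onto $K$. The operator $e+tQ$ acts as $t$ on $K$ and as $e'$ on $V/K\cong eV$. For $t\ne0$ it has two distinct eigenvalues, and its centraliser $\mathfrak{gl}_k\oplus\mathfrak{gl}(eV)_{e'}$ has the same dimension as $\mathfrak{gl}(V)_e$. The traceless parts of these operators show that $e$ is not isolated in $\mathfrak{sl}(V)$.

**The orthogonal and symplectic cases.** Condition $(*)$ follows by applying the next two lemmas successively to $e,e',e'',\dots$, where $e''=(e')'$ acts on $V''=e^2V$, and so on.

**Lemma 3.** *If $V\ne0$ and $e\in\mathfrak g(V)$ is isolated, then $r_1>0$ and $(\varepsilon,r_1)\ne(1,2)$.*

*Proof.* Suppose not. If $M=0$, put $U=R$. If $M$ is an orthogonal plane, put $U=R\oplus\ell$, where $\ell\subset M$ is an isotropic line. Let $k=\dim U>0$.

The pair $(\dim K,\dim R)$ is $(k,k)$ in the first case and $(k+1,k-1)$ in the second. In both cases, (2) shows that $K\wedge K$ and $R\wedge'R$ have dimensions $\binom k2$ and $\binom{k+1}2$, in some order. Two applications of Lemma 2 give
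$$\dim\mathfrak g_e=k^2+\dim\mathfrak g''_{e''}.\tag{4}$$

In both cases $U^\perp\cap K=U$, and hence $U^\perp=U+V'$. Thus $e$ induces an isomorphism $U^\perp/U\to V''$, which carries the operator induced by $e$ to $e''$. It preserves the forms up to sign, because for $u,v\in V'$,
$$(eu,ev)''=(u,ev)'=-(eu,v)'=-(u,v).$$

Choose an isotropic complement $U_-$ of $U^\perp$ in $V$. Let $z\in\mathfrak g$ act as $1$ on $U$, as $-1$ on $U_-$, and as $0$ on $(U+U_-)^\perp$. Then $e+tz$ preserves the flag $0\subset U\subseteq U^\perp\subset V$. It acts on the successive quotients as $t$, $e''$ and $-t$.

For $t\ne0$ these quotients are identified with the generalised eigenspaces of $e+tz$. Those for $\pm t$ are isotropic, dual to each other, and orthogonal to the one for $0$. Consequently
$$\mathfrak g_{e+tz}\cong\mathfrak{gl}_k\oplus\mathfrak g''_{e''}\qquad(t\ne0).$$
By (4), the centralisers of the non-nilpotent elements $e+tz$ have the same dimension as $\mathfrak g_e$. So $e$ is not isolated. ∎

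**Lemma 4.** *If $e$ is isolated in $\mathfrak g$, then $e'$ is isolated in $\mathfrak g'$.*

*Proof.* Keep $V'$ and its form fixed. Let $X$ be the open set of injective maps in $\operatorname{Hom}(V',V)$. For $a\in X$, define the surjection $a^\dagger:V\to V'$ by $(a^\dagger v,w)'=(v,aw)$. Put $p(a)=aa^\dagger$ and $q(a)=a^\dagger a$. Then
$$(u,p(a)v)=(a^\dagger u,a^\dagger v)',\qquad (q(a)w,w_1)'=(aw,aw_1).\tag{5}$$
The symmetries of the right sides show that $p(a)\in\mathfrak g$ and $q(a)\in\mathfrak g'$. For the inclusion $\iota:V'\to V$ we have $\iota^\dagger=e$, so $p(\iota)=e$ and $q(\iota)=e'$.

By the first identity in (5), $a$ is an isometry from $V'$ onto $p(a)V$, equipped with the form that §2 attaches to $p(a)$. Moreover $p(a)a=aq(a)$. So $q(a)$ is identified with $p(a)'$, and it is nilpotent whenever $p(a)$ is. Since $\dim\ker p(a)$ is constant on $X$, Lemma 2 shows that
$$\dim\mathfrak g_{p(a)}-\dim\mathfrak g'_{q(a)}\quad\text{is independent of }a.\tag{6}$$

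Identify $\mathfrak g'$ with the space of forms of sign $\varepsilon$ on $V'$, by $y\mapsto(y\,\cdot,\cdot)'$. By (5), $q$ becomes the map $a\mapsto(a\,\cdot,a\,\cdot)$, whose differential is
$$b\longmapsto(a\,\cdot,b\,\cdot)+(b\,\cdot,a\,\cdot).$$
Since $a$ is injective, every bilinear form on $V'$ can be written as $(a\,\cdot,b\,\cdot)$. So the differential is onto at every point. Hence $q$ is a smooth morphism, and therefore an open map.

Let $\Omega$ be a neighbourhood showing that $e$ is isolated. Then $q(p^{-1}\Omega)$ is an open neighbourhood of $e'$, and by (6) it shows that $e'$ is isolated. ∎

This completes the proof of Theorem 1.

## 6. Complement: reachable elements

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\mathfrak g=\mathfrak g(V)$, with the zero triple allowed. Let $\mathfrak g_e=\bigoplus_{\lambda\ge0}\mathfrak g_e(\lambda)$ be the grading by the eigenvalues of $\operatorname{ad}h$. In the next theorem, the first assertion is due to Panyushev [Pa] and the second is [Y, Lemma 10].

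**Theorem 5.** *If $e\in\mathfrak g(V)$ is reachable, then $r_i>0$ for $1\le i\le d$, and*
$$[\mathfrak g_e(1),\mathfrak g_e(\lambda)]=\mathfrak g_e(\lambda+1)\qquad\text{for all }\lambda\ge0.$$

*Proof.* Since $\pi(e)=e'$, the element $e'$ is reachable. We again use induction on $\dim V$, and assume $V\ne0$.

If $r_1=0$, then $\ker e^2$ is a free module of rank $k=\dim K>0$ over $\mathbb F[t]/(t^2)$, with $t$ acting as $e$. The trace over this ring vanishes on $[\mathfrak g_e,\mathfrak g_e]$ but equals $kt\ne0$ on $e$. So $r_1>0$, and the first assertion follows by induction.

Put $h'=h|_{V'}-1$. It lies in $\mathfrak g'$, because
$$(h'eu,w)'=((h+1)u,w)=-(eu,h'w)'.$$
If $L\subseteq V$ is an irreducible $\mathfrak{sl}_2$-summand of dimension $i\ge2$, then $e',h'$ act on $eL$ as in the irreducible module of dimension $i-1$. So some $f'\in\mathfrak{gl}(V')$ completes them to a triple, and $\frac12(f'-(f')^*)$ does so in $\mathfrak g'$. The map $\pi$ preserves the resulting gradings.

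Let $K_i$ be the $i$-eigenspace of $h$ in $K$. Then $\dim K_i=r_{i+1}$ and $R=\bigoplus_{i\ge1}K_i$. Take $M=K_0$. We claim:

> If $0\ne w\in K_i$ and $u\in K_{i+1}$, then some $y\in\mathfrak g_e(1)$ satisfies $yw=u$ and $yK_j=0$ for all $j\ne i$.

For $i=0$, take $y=u\wedge m$, where $m\in M$ and $(m,w)=1$. For $i>0$, apply the claim inductively to $e'$, choose a lift vanishing on $M$, and take its component of degree $1$.

Let $E=[\mathfrak g_e(1),\mathfrak g_e]$. We must show that $E$ is the whole positive-degree part of $\mathfrak g_e$. By Lemma 2 and induction, it suffices to show that $E$ contains every nonzero $K_i\wedge K_j$ with $i+j\ge1$.

For $K_0\wedge K_1$, repeat the treatment of $M\wedge R$ in §3 with $K_1$ in place of $R$. This is possible because $K_1$ is nondegenerate in $V'$. The elements $y$ used there can be taken of degree $0$, so $K_0\wedge K_1\subseteq[\mathfrak g_e(0),\mathfrak g_e(1)]\subseteq E$.

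If $i+j\ge2$, label the indices so that $i$ is the smallest nonzero one. Then $j\ne i-1$, and $K_{i-1}\ne0$ by the first assertion. Take $u\in K_i$, $v\in K_j$ and $0\ne w\in K_{i-1}$. The claim gives $y\in\mathfrak g_e(1)$ with $yw=u$ and $yv=0$. Thus $u\wedge v=[y,w\wedge v]\in E$. ∎
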